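\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\gk}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\pk}{\mathfrak{p}}
\newcommand{\ak}{\mathfrak{a}}
\newcommand{\nk}{\mathfrak{n}}
\newcommand{\mk}{\mathfrak{m}}
\newcommand{\tk}{\mathfrak{t}}
\newcommand{\uk}{\mathfrak{u}}
\newcommand{\Uk}{\mathfrak{U}}
\newcommand{\Sk}{\mathfrak{S}}
\newcommand{\Ak}{\mathfrak{A}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\cH}{\mathscr{H}}
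\newcommand{\cL}{\mathcal{L}}
\newcommand{\fh}{\mathsf{h}}
\newcommand{\fg}{\mathsf{g}}
\newcommand{\fe}{\mathsf{e}}
\newcommand{\eps}{\varepsilon}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Eigenvalues of Shimura operators for all basic Hermitian symmetric superpairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sahi and Zhu identified the Harish-Chandra images of the Shimura operators of $(\gl(2p|2q),\gl(p|q)\oplus\gl(p|q))$ with Type $BC$ interpolation polynomials of Sergeev and Veselov. They predicted the same for four further families, among them pairs with $\gk=D(2|1;t)$ and $\gk=F(4)$.

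We prove this prediction, and solve the eigenvalue problem for every Hermitian symmetric superpair of basic classical type and every line bundle. This includes the pairs that have no Iwasawa decomposition and those for which the symmetric algebra of $\pk^+$ is not completely reducible. For $\osp(4|2q)$ there is an additional series of operators, built from the super Pfaffian, whose eigenvalues are also given by interpolation polynomials.
\end{abstract}

\maketitle

\section{Introduction}

The spectrum of an invariant differential operator on a symmetric space is encoded in one polynomial, its Harish-Chandra image. On a Hermitian symmetric space, Shimura \cite{Sh} singled out a basis of such operators and asked for their spectra. Sahi and Zhang \cite{SZ} found the answer in Okounkov's interpolation polynomials of Type $BC$ \cite{Ok}. Sahi and Zhu \cite{SZhu} obtained a super analog for the pair $(\gl(2p|2q),\gl(p|q)\oplus\gl(p|q))$, in terms of the polynomials of Sergeev and Veselov \cite{SV09}.

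Here we treat all \emph{basic Hermitian symmetric superpairs} $(\gk,\kk)$. By this we mean that $\gk$ is a basic classical Lie superalgebra with $\gk_{\bar1}\ne0$, taken to be $\gl$ in type $A$, equipped with a nontrivial short grading $\gk=\pk^-\oplus\kk\oplus\pk^+$. These pairs form five families (cf.\ \cite{Kac}), which Table~\ref{tab} lists together with four parameters $m,n,\theta,\fg$.

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c|c}
 & $\gk$ & $\kk$ & $(m,n)$ & $\theta$ & $\fg$\\ \hline
I & $\gl(p+p'|q+q')$ & $\gl(p|q)\oplus\gl(p'|q')$ & $(\min(p,p'),\min(q,q'))$ & $1$ & $p+p'-q-q'$\\
II & $\osp(2q|2p)$ & $\gl(p|q)$ & $(p,\lfloor q/2\rfloor)$ & $\frac12$ & $p-q+1$\\
III & $\osp(p+2|2q)$ & $\C\oplus\osp(p|2q)$ & $(2,0)$ & $\frac p2-q-1$ & $p-2q$\\
IV & $D(2|1;-\theta)$ & $\gl(1|2)$ & $(1,1)$ & $\theta\neq0,1$ & $0$\\
V & $F(4)$ & $\C\oplus\osp(2|4)$ & $(2,1)$ & $\frac32$ & $3$
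\end{tabular}
\medskip
\caption{The basic Hermitian symmetric superpairs.}\label{tab}
\end{table}

We call $(\gk,\kk)$ an \emph{Iwasawa pair} unless it is in Case I with $(p-p')(q-q')<0$ or in Case III with $p\le1$. We call it \emph{resonant} if it is in Case III with $p\ge2$ and $\theta\in\Z_{<0}$, or in Case IV with $\theta\in\Q_{<0}$. Every resonant pair is an Iwasawa pair. Throughout, in Case III, partitions have at most two parts and symmetric functions have two variables.

Let $\Uk$ be the enveloping algebra of $\gk$. There is a family of characters $\chi_s$ of $\kk$, $s\in\C$ (Section~\ref{sec:setup}), and we put
\[
\kk_s=\{x-\chi_s(x):x\in\kk\},\qquad \D_s=\Uk^\kk/(\Uk\kk_s)^\kk,\qquad \fh=s+\tfrac12(\fg-1).
\]
Thus $\D_s$ is the algebra of invariant differential operators on a line bundle, and \cite{SZhu} concerns $s=0$. For a non-resonant pair, $\Sk(\pk^+)$ is a multiplicity-free sum of simple $\kk$-modules $W_\mu$, indexed by a set $\cH$ of partitions. Each $W_\mu$ gives a Shimura operator $\sD_\mu$, and these form a basis of $\D_s$. For an Iwasawa pair there is a Harish-Chandra homomorphism $\gamma_s:\D_s\to\C[z_1,\dots,z_{m+n}]$. Let $J_\mu(z;\theta,\fh)$ be the Sergeev--Veselov polynomial (Section~\ref{sec:prelim}), and set
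\[
k_\mu=\prod_{(i,j)\in\mu}\bigl(\mu_i-j+\theta(\mu'_j-i)+1\bigr)^{-1}.
\]

\begin{main}\label{A}
For every non-resonant Iwasawa pair, every $s\in\C$ and every $\mu\in\cH$,
\[
\gamma_s(\sD_\mu)=k_\mu J_\mu(z;\theta,\fh).
\]
\end{main}

The next two theorems remove the two hypotheses. For any pair, $\D_s$ acts on the right on $M=\Uk/(\pk^-\Uk+\Uk\kk_s)\cong\Sk(\pk^+)$. Let $I_\mu$ be Okounkov's polynomial with parameters $(\theta,\fh)$, viewed as an element of the algebra $\Lambda^*$ of $BC$-shifted symmetric functions on partitions.

\begin{main}\label{B}
For every non-resonant pair and every $s\in\C$, the operator $\sD_\mu$ acts on $W_\lambda\subseteq M$ by the scalar $k_\mu I_\mu(\lambda)$. There is a surjective algebra homomorphism $\Lambda^*\to\D_s$ with $k_\mu I_\mu\mapsto\sD_\mu$ for $\mu\in\cH$. Outside Case III its kernel is spanned by the $I_\mu$ with $\mu\notin\cH$.
\end{main}

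For a resonant pair $\Sk(\pk^+)$ is not completely reducible, so the $\sD_\mu$ are undefined, and $k_\mu J_\mu$ may have a pole. What survives is Shimura's ordering map
\[
\Sh:\Ak:=(\Sk(\pk^-)\otimes\Sk(\pk^+))^\kk\longrightarrow\D_s,
\]
a linear isomorphism given by multiplication in $\Uk$. In Section~\ref{sec:symb} we write down an algebra homomorphism $\sigma$ from the ring $\Lambda$ of symmetric functions to $\Ak$. For $f\in\Lambda$ and generic $\theta$, expand $f=\sum f_\mu P_\mu$ in Jack polynomials and put $J_f=\sum f_\mu J_\mu$. This is a rational function of $\theta$.

\begin{main}\label{C}
Let $(\gk,\kk)$ be an Iwasawa pair, possibly resonant, and let $s\in\C$.
\begin{enumerate}
\item For every $f\in\Lambda$, $J_f$ has no pole at the parameter $\theta$ of the pair, and $\gamma_s(\Sh\sigma(f))=J_f(z;\theta,\fh)$.
\item The map $\sigma$ is surjective unless $(\gk,\kk)\cong(\osp(4|2q),\C\oplus\osp(2|2q))$.
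\item For this pair $\Ak=\sigma(\Lambda)\oplus\Pf\,\sigma(\Lambda)$, where $\Pf$ is the super Pfaffian, and
\[
\gamma_s\bigl(\Sh(\Pf\,\sigma(f))\bigr)=J_f\bigl(z_1,z_2;\,q+1,\,s+q+\tfrac32\bigr)\prod_{i=-q}^{q}(z_1-z_2+i)(z_1+z_2+i).
\]
\end{enumerate}
\end{main}

The proofs rest on three observations. First, a lowest weight functional on $M$, translated by a unipotent element, becomes an eigenfunctional for the Iwasawa subalgebra $\ak\oplus\nk$. So the eigenvalues on $M$ are values of $\gamma_s$. Second, the quadratic Casimir element yields a Pieri rule in $\D_s$, and for generic $s$ this rule determines the eigenvalues on $M$. Third, a radial part computation shows that the coefficients of the rule are those of Jack polynomials. Everything is polynomial in $s$, so the generic case suffices. We have to vary $s$ even to treat $s=0$, where the diagonal values $I_\mu(\mu)$ can vanish.

The closest earlier result is \cite[Theorem~A]{SZhu}, which followed Zhu's paper \cite{Zhu}. It is Theorem~\ref{A} in Case I with $(p',q')=(p,q)$ and $s=0$; see Remark~\ref{rmk:const} on the constant. Sahi and Zhu predicted the extension to Case II with $q$ even and to Cases III--V, and they asked about general pairs in Case I. Their proof uses the surjectivity of the center of $\Uk$ onto $\D_0$ and the finite dimensionality of certain simple modules, and they show that the latter can fail in Case I. We need neither property, nor the description of the image of $\gamma_0$ in \cite{Al,RSSS}.

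Several of our tools are borrowed. The module $M$ plays the part of the generalized Verma modules of \cite{SZhu}, and Lemma~\ref{lem:van} is the analog of the vanishing argument there. Recovering interpolation polynomials from a Pieri rule goes back to Okounkov and Olshanski \cite{OO97}; for Type $BC$ see \cite{SV09,CS}. Separating the summands by the contents of addable boxes is an idea familiar from \cite{OV}. The related Capelli problem was solved by Sahi, Salmasian and Serganova \cite{SSS}, whose decomposition theorem we use. They studied it without complete reducibility, for the modules of Case III, in \cite{SSS2}.

Section~\ref{sec:prelim} collects facts on $\Sk(\pk^+)$ and on the polynomials. Section~\ref{sec:setup} gives the root data, defines the operators and proves the Pieri rule. Section~\ref{sec:HC} relates $M$ to $\gamma_s$, and Section~\ref{sec:symb} computes the symbols of the $\sD_\mu$. Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{sec:BC}, and Theorem~\ref{C} is completed in Section~\ref{sec:reson}. The appendix shows that for the queer and periplectic pairs the eigenvalue problem is trivial.

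\section{Preliminaries}\label{sec:prelim}

\subsection{Decomposition of the symmetric algebra}
Let $\cH(m,n)$ be the set of partitions with $\lambda_{m+1}\le n$, and put $r=m+n$. For $\lambda\in\cH(m,n)$ let
\[
\lambda^\natural=(\lambda_1,\dots,\lambda_m,\max(\lambda'_1-m,0),\dots,\max(\lambda'_n-m,0)).
\]
These vectors are Zariski dense in $\C^r$. We write $\mathbb S_\mu$ for the Schur functor, $V=\C^{p|q}$ and $V'=\C^{p'|q'}$.

\begin{thm}\label{thm:dec}
For a non-resonant pair, $\Sk^d(\pk^+)=\bigoplus_{\mu\in\cH,\,|\mu|=d}W_\mu$. The $W_\mu$ are simple and pairwise non-isomorphic as ungraded $\kk$-modules.
\begin{itemize}
\item In Case I, $\cH=\cH(p,q)\cap\cH(p',q')$ and $W_\mu=\mathbb S_\mu V\otimes(\mathbb S_\mu V')^*$.
\item In Case II, $\cH=\cH(m,n)$ and $W_\mu=\mathbb S_{2\mu}V$.
\item In Case III, $\pk^+=\C^{p|2q}$ and $W_\mu=R^{\mu_2}\mathcal H_{\mu_1-\mu_2}$, where $R$ is the invariant quadratic and $\mathcal H_k$ is the space of harmonics of degree $k$. All $\mu=(\mu_1,\mu_2)$ occur if $p\ge2$, those with $\mu_1-\mu_2\le2q+1$ if $p=1$, and those with $\mu_1\le q$ if $p=0$.
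\item In Cases IV and V, $\cH=\cH(m,n)$.
\end{itemize}
\end{thm}

See \cite{CW} for Cases I and II, \cite{Co} for Case III, and \cite[Theorem~1.4]{SSS} for Cases IV and V. In the last two cases we use only the number of summands, and Proposition~\ref{prop:label} fixes their labels. Note that $\cH=\cH(m,n)$ for all non-resonant Iwasawa pairs.

\subsection{Jack polynomials}
Let $\Lambda=\bigoplus\Lambda_d$ be the ring of symmetric functions, with power sums $p_k$. For $\theta\notin\Q_{\le0}$ the monic Jack polynomials $P_\mu$ satisfy \cite[VI.6, VI.10]{Mac}
\begin{equation}\label{eq:jack}
\frac{p_1^d}{d!}=\sum_{|\mu|=d}k_\mu P_\mu,\qquad p_1P_\mu=\sum_{\nu=\mu+\square}\psi_{\nu/\mu}P_\nu\quad\text{with all }\psi_{\nu/\mu}\ne0.
\end{equation}
The Laplace--Beltrami operator $\cL$ on $\Lambda$ is given by
\[
\cL P_\mu=\omega(\mu)P_\mu,\qquad\omega(\mu)=\sum_i\mu_i\bigl(\mu_i+2\fh-2\theta(i-1)\bigr).
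\]
It is polynomial in $\theta$ and $\fh$, hence defined for all their values.

Put $\kappa_i=1$ for $i\le m$ and $\kappa_i=-1/\theta$ for $m<i\le r$. Define a homomorphism $\varphi:\Lambda\to\C[t_1,\dots,t_r]$ by $\varphi(p_k)=\sum\kappa_it_i^k$. With $\vartheta_i=t_i\,\partial/\partial t_i$, let
\begin{equation}\label{eq:L}
\cL_{m,n}=\sum_i\kappa_i^{-1}\vartheta_i^2+\theta\sum_{i<j}\frac{t_i+t_j}{t_i-t_j}(\kappa_j\vartheta_i-\kappa_i\vartheta_j)+\bigl(2\fh-\theta(m-1)+n\bigr)\sum_i\vartheta_i.
\end{equation}

\begin{thm}[{\cite[Theorems 1, 2 and the proof of the latter]{SV05}}]\label{thm:SV}
We have $\varphi\cL=\cL_{m,n}\varphi$. If $\theta\notin\Q_{\le0}$, then $\varphi(P_\mu)=0$ for $\mu\notin\cH(m,n)$, while for $\mu\in\cH(m,n)$ the lexicographically leading monomial of $\varphi(P_\mu)$ is $t^{\mu^\natural}$.
\end{thm}

\subsection{Interpolation polynomials}
Let $\Lambda^*$ be the algebra of functions on partitions generated by
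\[
\pi_k(\lambda)=\sum_i\Bigl[(\lambda_i+\fh-\theta(i-1))^{2k}-(\fh-\theta(i-1))^{2k}\Bigr],\qquad k\ge1.
\]
Note that $\pi_1=\omega$. Filter $\Lambda^*$ by $\deg\pi_k=k$, and identify its associated graded ring with $\Lambda$ by $\pi_k\mapsto p_k$. For $\theta\notin\Q_{\le0}$, Okounkov's polynomial is
\begin{equation}\label{eq:tab}
I_\mu(\lambda)=\sum_T\psi_T\prod_{(i,j)\in\mu}\Bigl[\bigl(\lambda_{T(i,j)}+\fh-\theta(T(i,j)-1)\bigr)^2-\bigl(\fh+j-1-\theta(T(i,j)+i-2)\bigr)^2\Bigr].
\end{equation}
Here $T$ runs over reverse tableaux of shape $\mu$ with entries at most $N$, for any $N\ge\ell(\lambda)$, and the $\psi_T$ are the weights in the tableau formula for $P_\mu$. By \cite{Ok,OO06} (see also \cite[Section 2]{SV09}), $I_\mu$ lies in $\Lambda^*$, has top term $P_\mu$, vanishes at $\lambda$ unless $\lambda\supseteq\mu$, and satisfies
\begin{equation}\label{eq:diag}
k_\mu I_\mu(\mu)=\prod_{(i,j)\in\mu}\bigl(2\fh+\mu_i+j-1-\theta(\mu_j'+i-2)\bigr).
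\end{equation}
Let $f\mapsto I_f$ be the linear bijection $\Lambda\to\Lambda^*$ with $I_{P_\mu}=I_\mu$.

For $l\in\C^r$ define $z(l)\in\C^r$ by
\begin{equation}\label{eq:nodes}
z_i(l)=l_i+\fh-\theta(i-1)\quad(i\le m),\qquad z_{m+j}(l)=\fh+j-\tfrac12-\theta\bigl(l_{m+j}+m-\tfrac12\bigr)\quad(j\le n).
\end{equation}
Each $\pi_k(\lambda)$ is the sum of a fixed polynomial in $(i,j)$ over the boxes of $\lambda$. On $\cH(m,n)$ it is therefore a polynomial in $\lambda^\natural$. So there is a unique polynomial $J_f=J_f(z;\theta,\fh)$ with
\begin{equation}\label{eq:J}
J_f(z(\lambda^\natural))=I_f(\lambda)\qquad\text{for all }\lambda\in\cH(m,n).
\end{equation}
It is rational in $\theta$ and polynomial in $\fh$. The $J_\mu:=J_{P_\mu}$ are the polynomials of \cite[Section 6]{SV09}, up to an affine change of variables and the duality there between rows and columns.

We include a proof of the known Pieri rule.

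\begin{lem}\label{lem:pieri}
For $f\in\Lambda$ we have $I_{p_1f}=\omega I_f-I_{\cL f}$.
\end{lem}
\begin{proof}
The function $(\omega-\omega(\mu))I_\mu-\sum_\nu\psi_{\nu/\mu}I_\nu$ has degree at most $|\mu|$ by \eqref{eq:jack}, so it is a combination of the $I_\lambda$ with $|\lambda|\le|\mu|$. It vanishes at all these $\lambda$. For generic $\fh$ it is zero, by triangularity and \eqref{eq:diag}. Being polynomial in $\fh$, it is always zero.
\end{proof}

\subsection{Two variables}\label{sub:two}
In Case III we have $\Lambda=\C[\fe_1,\fe_2]$, with $\fe_1=t_1+t_2$ and $\fe_2=t_1t_2$. Also $\fh=s+\frac12+\theta$, and
\begin{equation}\label{eq:L2}
\cL=\vartheta_1^2+\vartheta_2^2+(2s+1)(\vartheta_1+\vartheta_2)+2\theta\,\frac{t_1\vartheta_1-t_2\vartheta_2}{t_1-t_2}.
\end{equation}
Differentiating gives
\begin{equation}\label{eq:bidiag}
\cL(\fe_1^k\fe_2^j)=\omega(k+j,j)\,\fe_1^k\fe_2^j-2k(k-1)\,\fe_1^{k-2}\fe_2^{j+1}.
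\end{equation}
Since $\fe_2^j=P_{(j,j)}$, formula \eqref{eq:tab} gives
\begin{equation}\label{eq:rect}
J_{\fe_2^j}=\prod_{i=0}^{j-1}\bigl(z_1^2-(s+\tfrac12+i)^2\bigr)\bigl(z_2^2-(s+\tfrac12+i)^2\bigr).
\end{equation}
By induction on $k$, Lemma~\ref{lem:pieri} and these two formulas determine $J_{\fe_1^k\fe_2^j}$ and show that it is polynomial in $\theta$. Thus $J_f$ and $I_f$ are defined for all $\theta$. By continuity Lemma~\ref{lem:pieri} persists, and so do the following facts for $f\in\Lambda_d$: the polynomial $J_f$ is symmetric in $z_1^2,z_2^2$ with top term $f(z_1^2,z_2^2)$, and $I_f(\lambda)=0$ for $|\lambda|<d$.

\begin{lem}\label{lem:simple}
Consider a non-resonant pair in Case III, and let $\mu\in\cH$ with $|\mu|=d$. Then $\omega(\mu)$ is a simple eigenvalue of $\cL$ on $\Lambda_d$. Neither $P_\mu$ nor $k_\mu$ has a pole at $\theta$, and $k_\mu P_\mu$ is the component of $p_1^d/d!$ for this eigenvalue.
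\end{lem}
\begin{proof}
Up to a function of $d$, $\omega(\mu)$ equals $\frac12k(k+2\theta)$ with $k=\mu_1-\mu_2$. A second partition with the same value has $k+k'=-2\theta$, where $k'\ne k$ and $k'\in\{d,d-2,\dots\}$. This forces $\theta\in\Z_{<0}$, hence $p=0$. But then $k+k'\le2\mu_1\le2q<-2\theta$. So the eigenvalue is simple. By \eqref{eq:bidiag} the eigenvector $P_\mu=\fe_1^{k}\fe_2^{\mu_2}+\cdots$ is regular at $\theta$. So is the spectral projection, and the rest follows from \eqref{eq:jack} by continuity.
\end{proof}

In particular $I_\mu$ and $J_\mu$ are defined for these $\mu$, and \eqref{eq:diag} holds.

\section{Supersymmetric Shimura Operators}\label{sec:setup}

\subsection{Realization}
Let $H\in\kk$ be the grading element, so that $\ad H=\pm1$ on $\pk^\pm$, and put $\pk=\pk^-\oplus\pk^+$. We fix an even nondegenerate invariant supersymmetric form $b$ on $\gk$ as follows. For Iwasawa pairs we also fix an ordered list of $r$ strongly orthogonal even roots of $\pk^+$.
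\begin{enumerate}
\item[(I)] We take $b=\str$ on $V\oplus V'$ and $H=\frac12(1_V-1_{V'})$, so $\pk^+=V\otimes V'^*$. The list is $\epsilon_i-\epsilon_i'$ $(i\le m)$, then $\delta_j-\delta_j'$ $(j\le n)$.
\item[(II)] We take $b=\str$ on $V\oplus V^*$, and $\pk^+=\Sk^2V$. The list is $2\epsilon_i$ $(i\le m)$, then $\delta_{2j-1}+\delta_{2j}$ $(j\le n)$.
\item[(III)] We take $b=\frac12\str$ on $\C^{p+2|2q}$. The roots of $\pk^+$ are $\epsilon_0$ plus the weights of $\C^{p|2q}$. The list is $\epsilon_0+\epsilon_1,\ \epsilon_0-\epsilon_1$.
\item[(IV)] The even roots $2\epsilon_1,2\epsilon_2,2\epsilon_3$ have squared lengths $2,-2\theta,2\theta-2$. The roots of $\pk^+$ are $2\epsilon_1$, $2\epsilon_2$, $\epsilon_1+\epsilon_2\pm\epsilon_3$. The list is $2\epsilon_1,\ 2\epsilon_2$.
\item[(V)] We take $(\epsilon_i,\epsilon_i)=1$ and $(\delta,\delta)=-3$. The roots of $\pk^+$ are $\epsilon_1$, $\epsilon_1\pm\epsilon_2$, $\epsilon_1\pm\epsilon_3$, $\delta$, $\frac12(\delta+\epsilon_1\pm\epsilon_2\pm\epsilon_3)$. The list is $\epsilon_1+\epsilon_2,\ \epsilon_1-\epsilon_2,\ \delta$.
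\end{enumerate}
In Cases I and II, $\epsilon_i$ and $\delta_j$ denote the weights of the even and odd parts of $V$, and primes refer to $V'$. The characters in the introduction are $\chi_s=2s\,b(H,\cdot)$.

\subsection{Root data}\label{sub:root}
Let $(\gk,\kk)$ be an Iwasawa pair. The listed roots give commuting $\mathfrak{sl}(2)$-triples $(e_i^+,h_i,e_i^-)$ with $e_i^\pm\in\pk^\pm$. The $i$-th root has squared length $2/\kappa_i$, so
\[
b(e_i^+,e_i^-)=b(H,h_i)=\kappa_i,\qquad b(h_i,h_j)=2\kappa_i\delta_{ij}.
\]
Let $\tk$ be the span of the $h_i$, with dual basis $\eps_i$, and put
\begin{equation}\label{eq:beta}
\beta=\fg-2-2\theta(m-1)+2n.
\end{equation}
From the lists one reads off that the $\tk$-weights of $\kk$ are among $0,\pm\eps_i,\eps_i-\eps_j$, and that $\pk^+$ is the sum of the following weight spaces:
\begin{equation}\label{eq:peirce}
\pk^+_{2\eps_i}=\C e_i^+,\qquad\sdim\pk^+_{\eps_i+\eps_j}=2\theta\kappa_i\kappa_j\quad(i<j),\qquad\sdim\pk^+_{\eps_i}=\beta\kappa_i.
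\end{equation}
Here $\sdim$ is the even dimension minus the odd dimension. The spaces $\pk^+_{\eps_i}$ are nonzero only in Case I with $V\not\cong V'$ and in Case II with $q$ odd.

By $\mathfrak{sl}(2)$-theory, $\ad e_j^+$ maps $\kk_{\eps_i-\eps_j}$ bijectively to $\pk^+_{\eps_i+\eps_j}$ and $\kk_{-\eps_j}$ bijectively to $\pk^+_{\eps_j}$; likewise with all signs reversed. The zero weight space of $\gk$ lies in $\kk$ and preserves each line $\C e_i^\pm$. It is therefore an orthogonal sum $\tk\oplus\mk$, where $\mk$ centralizes all the triples.

Order the weights lexicographically, and let $\uk^-$ be the sum of the negative weight spaces of $\kk$. Put
\[
e^\pm=\sum_ie_i^\pm,\qquad a_i=e_i^++e_i^-,\qquad\ak=\bigoplus_i\C a_i,\qquad\nk=\exp(-\ad e^+)(\pk^-\oplus\uk^-).
\]
The automorphism $\exp(-\ad e^+)\exp(\frac12\ad e^-)$ sends $h_i$ to $a_i$, fixes $\mk$, and sends $\pk^-\oplus\uk^-$ to $\nk$. Hence $\ak$ has centralizer $\ak\oplus\mk$, and $\nk$ is the sum of the negative restricted root spaces. The involution of the pair exchanges opposite restricted root spaces, so $\gk=\nk\oplus\ak\oplus\kk$.

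Let $\pr:\Uk\to\Sk(\ak)$ be the projection along $\nk\Uk+\Uk\kk_s$. By \eqref{eq:peirce}, the restricted Weyl vector is given by $\rho(a_i)=1+\beta\kappa_i+2\theta\kappa_i\sum_{j>i}\kappa_j$. The \emph{Harish-Chandra homomorphism} is defined by
\[
\gamma_s(D)(\nu+\rho)=\pr(D)(\nu),\qquad D\in\Uk^\kk,\ \nu\in\ak^*.
\]
It is multiplicative because $\nk\Uk+\Uk\kk_s$ is stable under $\Sk(\ak)$ on the left and $\Uk^\kk$ on the right. We use the coordinates $z_i=a_i/(2\kappa_i)$ on $\ak^*$. For $l\in\C^r$ define $\nu_l\in\ak^*$ by $\nu_l(a_i)=2l_i+2s\kappa_i$. Comparing with \eqref{eq:nodes} and using \eqref{eq:beta}, we find
\begin{equation}\label{eq:match}
z_i(\nu_l+\rho)=\frac{2l_i+1}{2\kappa_i}+s+\frac\beta2+\theta\sum_{j>i}\kappa_j=z_i(l).
\end{equation}

\subsection{The operators and their Pieri rule}
Now let the pair be arbitrary. We regard $\Ak$ as the algebra $\Sk(\pk)^\kk$. Since $H\in\kk$, it is the sum of the spaces $\Ak_d=(\Sk^d(\pk^-)\otimes\Sk^d(\pk^+))^\kk$. By the Poincar\'e--Birkhoff--Witt (PBW) theorem, $\Uk=\Sk(\pk^-)\Sk(\pk^+)\oplus\Uk\kk_s$ as $\kk$-modules. So $\Sh:\Ak\to\D_s$ is bijective.

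Choose homogeneous bases $\eta_a$ of $\pk^+$ and $\xi_a$ of $\pk^-$ with $b(\eta_a,\xi_c)=\delta_{ac}$, and put $Q=\sum_a\xi_a\eta_a\in\Ak_1$. We pair $\Sk^d(\pk^+)$ with $\Sk^d(\pk^-)$ by letting $\eta\in\pk^+$ act as the derivation $\xi\mapsto b(\eta,\xi)$. This identifies $\Ak_d$ with $\End_\kk\Sk^d(\pk^+)$, and $Q^d/d!$ with the identity.

\begin{defn}
For a non-resonant pair, let $1_\mu\in W_\mu^*\otimes W_\mu$ be the element of $\Ak$ that corresponds to the projection onto $W_\mu$. The \emph{Shimura operator} is $\sD_\mu=\Sh(1_\mu)$.
\end{defn}

The $1_\mu$ form a basis of $\Ak$, and $\sum_{|\mu|=d}1_\mu=Q^d/d!$.

Let $\Omega$ and $\Omega_\kk$ be the Casimir elements of $\gk$ and $\kk$ with respect to $b$. Then
\begin{equation}\label{eq:cas}
\Omega=2\sum_a\xi_a\eta_a+\Omega_\kk+Z,\qquad Z=\sum_a(-1)^{|\eta_a|}[\eta_a,\xi_a].
\end{equation}
The element $Z$ is central in $\kk$, and $b(x,Z)=\str_{\pk^+}(\ad x)$ for $x\in\kk$. Define an operator on $\Sk(\pk^+)$ by
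\[
C=\tfrac12\ad(\Omega_\kk+Z)+2s\ad H,
\]
where $\ad$ is extended to $\Uk(\kk)$. We also let $C$ act on $\Ak$, through the factor $\Sk(\pk^+)$.

\begin{prop}\label{prop:pieri}
For $F\in\Ak$ we have $\Sh(Q)\Sh(F)=\Sh(QF+CF)$. On $M\cong\Sk(\pk^+)$, the operator $\Sh(Q)$ acts as $C$.
\end{prop}
\begin{proof}
Let $\eta\in\Sk(\pk^+)$. Modulo $\Uk\kk_s$, left multiplication by $x\in\kk$ sends $\eta$ to $(\ad x+\chi_s(x))\eta$. The element dual to $\chi_s$ is $2sH$. Hence $(\Omega_\kk+Z)\eta\equiv(2C+c_0)\eta$, where $c_0=\chi_s(\Omega_\kk+Z)$. Since $\Omega$ is central, \eqref{eq:cas} gives, for $\xi\in\Sk(\pk^-)$,
\[
\tfrac12(\Omega-c_0)\,\xi\eta=\xi\,\tfrac12(\Omega-c_0)\,\eta\equiv\sum_a\xi\xi_a\eta_a\eta+\xi\,C(\eta)\pmod{\Uk\kk_s}.
\]
Taking $\xi=\eta=1$ shows that $\frac12(\Omega-c_0)$ represents $\Sh(Q)$, and the first claim follows. For the second, take $\xi=1$ and reduce modulo $\pk^-\Uk$.
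\end{proof}

\section{The Harish-Chandra Homomorphism and a Bimodule}\label{sec:HC}

The right action of $\D_s$ on $M\cong\Sk(\pk^+)$ commutes with left multiplication by $\kk$. So it is by endomorphisms of the $\kk$-modules $\Sk^d(\pk^+)$. For fixed $F\in\Ak$, the action of $\Sh(F)$ is polynomial in $s$.

\begin{lem}\label{lem:van}
Let $W\subseteq\Sk(\pk^+)$ be a $\kk$-submodule, and let $F\in\Ak$ lie in $\Sk(\pk^-)\otimes W$. Then $M\cdot\Sh(F)\subseteq\Sk(\pk^+)W$. In particular, $\Sh(\Ak_k)$ annihilates $\Sk^d(\pk^+)$ for $d<k$. For a non-resonant pair, $\sD_\mu$ annihilates $W_\lambda$ if $|\lambda|=|\mu|$ and $\lambda\ne\mu$.
\end{lem}
\begin{proof}
For $u\in\Sk(\pk^+)$ and $\xi\in\Sk(\pk^-)$ we have $u\xi\in\pk^-\Uk+\Sk(\pk^+)\Uk(\kk)$ by the PBW theorem. Also $\Uk(\kk)W\subseteq W+\Uk\kk_s$.
\end{proof}

For the rest of this section the pair is an Iwasawa pair. A nonzero functional $\phi$ on $\Sk^d(\pk^+)$ is \emph{singular of type $l\in\C^r$} if $\phi\circ\ad x=0$ for $x\in\uk^-$, and $\phi\circ\ad h_i=2l_i\phi$ for all $i$.

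\begin{prop}\label{prop:sing}
Let $\phi$ be singular of type $l$. Then $\phi((e^+)^d)\ne0$. In particular $l\in\Z_{\ge0}^r$, and $l$ determines $\phi$ up to a scalar. Moreover
\[
\phi(u\cdot D)=\gamma_s(D)(z(l))\,\phi(u)\qquad\text{for } u\in\Sk^d(\pk^+),\ D\in\D_s.
\]
\end{prop}
\begin{proof}
Extend $\phi$ by zero to $M$, and pull it back to $\Uk$. For $u\in\Uk$ we then have $\phi(xu)=0$ if $x\in\pk^-\oplus\uk^-$, and $\phi(h_iu)=(2l_i+2s\kappa_i)\phi(u)$. Put
\[
\tilde\phi(u)=\phi(\exp(e^+)u)=\sum_{k\ge0}\frac1{k!}\,\phi\bigl((e^+)^ku\bigr).
\]
As $\phi$ is supported on the $d$-eigenspace of $\ad H$, the sum is finite, and $\tilde\phi=\phi$ on that eigenspace. The automorphism $\exp(\ad e^+)$ maps $\nk$ to $\pk^-\oplus\uk^-$ and $a_i$ to $h_i+e_i^-$. Hence $\tilde\phi$ vanishes on $\nk\Uk+\Uk\kk_s$, and $\tilde\phi(a_iu)=\nu_l(a_i)\tilde\phi(u)$. That is,
\begin{equation}\label{eq:tilde}
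\tilde\phi(u)=\pr(u)(\nu_l)\,\tilde\phi(1).
\end{equation}
Since $\tilde\phi\neq0$, the number $\tilde\phi(1)=\phi((e^+)^d)/d!$ is nonzero, and together with $l$ it determines $\phi$. The weights occurring in $(e^+)^d$ have even nonnegative coordinates, so $l\in\Z_{\ge0}^r$.

For $D\in\Uk^\kk$, the functional $u\mapsto\phi(uD)$ is zero or singular of type $l$, so it equals $c\phi$ for a scalar $c$. Then $\tilde\phi(D)=c\,\tilde\phi(1)$, and $c=\gamma_s(D)(z(l))$ by \eqref{eq:tilde} and \eqref{eq:match}.
\end{proof}

\section{Symbols and Radial Parts}\label{sec:symb}

\subsection{Invariants}
Using $b$, we view $\Sk(\pk)$ as the algebra of polynomial functions of a point $(x,y)$ of the superspace $\pk^+\oplus\pk^-$. Then $Q=b(x,y)$. Outside Case III, define the homomorphism $\sigma:\Lambda\to\Ak$ by
\[
\sigma(p_k)=2^{1-k}\,b\bigl((\ad[x,y])^{k-1}x,\ y\bigr).
\]
In Case III, identify both $\pk^\pm$ with $\C^{p|2q}$ so that $Q$ is the inner product $(x,y)$. Put $R=(y,y)\in\Sk^2(\pk^+)$ and $R^-=(x,x)\in\Sk^2(\pk^-)$, and define $\sigma(\fe_1)=Q$ and $\sigma(\fe_2)=\frac14R^-R$.

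For an Iwasawa pair, put $e_t^-=\sum t_ie_i^-$ and $(\res F)(t)=F(e^+,e_t^-)$. Thus $\res:\Sk(\pk)\to\C[t_1,\dots,t_r]$ is the homomorphism with $e_i^+\mapsto\kappa_it_i$ and $e_i^-\mapsto\kappa_i$ that kills the other weight spaces of $\pk$. We have
\begin{equation}\label{eq:ressigma}
\res\circ\,\sigma=\varphi.
\end{equation}
Outside Case III this holds because $[e^+,e_t^-]=\sum t_ih_i$. In Case III it holds because $e_1^+,e_2^+$ are isotropic and $e_1^-,e_2^-$ is the dual basis of their span.

The projection of $\gk$ onto $\ak$ along $\nk\oplus\kk$ is orthogonal. So it sends $e_i^\pm$ to $\kappa_iz_i$ and kills the other weight spaces of $\pk$. Since an invariant has $\tk$-weight zero, it follows that
\begin{equation}\label{eq:top}
\gamma_s(\Sh F)=(\res F)(z_1^2,\dots,z_r^2)+\text{terms of degree}<2d,\qquad F\in\Ak_d.
\end{equation}

\subsection{The radial part}

\begin{prop}\label{prop:rad}
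For an Iwasawa pair, $\res$ is injective on $\Ak$, and $\res(CF)=\cL_{m,n}\res F$ for $F\in\Ak$. Consequently $C\sigma=\sigma\cL$.
\end{prop}
\begin{proof}
Fix $t$ with distinct nonzero coordinates. Let $\alpha=\eps_i-\eps_j$ with $i<j$. For $v\in\pk^+_{\eps_i+\eps_j}$ put $x=[v,e_j^-]\in\kk_\alpha$ and $x'=[v,e_i^-]\in\kk_{-\alpha}$. The exchange $x\leftrightarrow x'$ is an involution of $\kk_\alpha\oplus\kk_{-\alpha}$. With $w=[x,e_i^-]=[x',e_j^-]$ we have
\begin{equation}\label{eq:prime}
[x,e^+]=[x',e^+]=v,\qquad[x,e_t^-]=t_iw,\qquad[x',e_t^-]=t_jw.
\end{equation}
The involution preserves $b$: for $y\in\kk_{-\alpha}$,
\[
b(x',y')=b(v,[e_i^-,y'])=b(v,[e_j^-,y])=b(x,y).
\]

\emph{Step 1: injectivity.} By \eqref{eq:prime} and Subsection~\ref{sub:root}, $\pk=[\kk,e^++e_t^-]+\sum_i\C e_i^-$. So in the local ring of $\pk$ at $e^++e_t^-$, the module of derivations is generated by the vector fields of $\kk$ and the constant fields along the $e_i^-$. Let $\mathcal I$ be the ideal of the affine subspace $e^++\sum\C e_i^-$ in this ring. Suppose that $F\in\Ak$ lies in $\mathcal I^k$ with $k\ge1$. The fields of $\kk$ kill $F$, and the others preserve $\mathcal I^k$. So all first partial derivatives of $F$ lie in $\mathcal I^k$, whence $F\in\mathcal I^{k+1}$. Therefore $\res F=0$ implies $F=0$.

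\emph{Step 2: a functional on $\Uk(\kk)$.} Let $\ad^\pm$ be the actions of $\kk$ on the two factors $\Sk(\pk^\pm)$ of $\Sk(\pk)$. Fix $F\in\Ak$ and put
\[
\bar F=\res F,\qquad\Phi(u)=\res(\ad^+(u)F)(t)\quad(u\in\Uk(\kk)).
\]
Then $\Phi(h_i^k)=(2\vartheta_i)^k\bar F$. Evaluation at $(e^+,e_t^-)$ kills the image of $\ad^+x$ if $[x,e_t^-]=0$, and the image of $\ad^-x$ if $[x,e^+]=0$. The two actions supercommute, and $\ad^+(x)F=-\ad^-(x)F$. Hence
\begin{equation}\label{eq:Phi}
\Phi(xu)=0\ \text{ if }[x,e_t^-]=0,\qquad\Phi(ux)=0\ \text{ if }[x,e^+]=0.
\end{equation}
In particular $\Phi$ vanishes on $\Uk(\kk)\mk$.

\emph{Step 3: the Casimir element.} For a positive weight $\alpha$, take homogeneous bases $x_a$ of $\kk_\alpha$ and $y_a$ of $\kk_{-\alpha}$ with $b(x_a,y_c)=\delta_{ac}$. Put $X_\alpha=\sum(-1)^{|x_a|}x_ay_a$ and $Y_\alpha=\sum y_ax_a$. Then
\[
\Omega_\kk=\sum_i\frac{h_i^2}{2\kappa_i}+\Omega_\mk+\sum_{\alpha>0}(X_\alpha+Y_\alpha),\qquad X_\alpha-Y_\alpha\equiv(\sdim\kk_\alpha)\sum_i\frac{\alpha(h_i)}{2\kappa_i}h_i\pmod\mk.
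\]
If $\alpha=\eps_i$, then $[x_a,e^+]=0$, so $\Phi(Y_\alpha)=0$ and $\Phi(X_\alpha+Y_\alpha)=\beta\vartheta_i\bar F$. If $\alpha=\eps_i-\eps_j$, then \eqref{eq:prime} and \eqref{eq:Phi} give $t_j\Phi(x_ay_a)=t_i\Phi(x_a'y_a')$. Since the involution preserves $b$, we have $\sum(-1)^{|x_a|}x'_ay_a'=Y_\alpha$. Thus $t_j\Phi(X_\alpha)=t_i\Phi(Y_\alpha)$, and
\[
\Phi(X_\alpha+Y_\alpha)=\frac{t_i+t_j}{t_i-t_j}\,\Phi(X_\alpha-Y_\alpha)=2\theta\,\frac{t_i+t_j}{t_i-t_j}(\kappa_j\vartheta_i-\kappa_i\vartheta_j)\bar F.
\]
Finally, \eqref{eq:peirce} and the identity $1-\theta\kappa_i^2=(1-\theta)\kappa_i$ give
\[
b(h_i,Z)=2+\beta\kappa_i+2\theta\kappa_i\sum_{j\ne i}\kappa_j=\fg\kappa_i.
\]
So $Z\equiv\fg H\equiv\frac\fg2\sum h_i$ modulo $\mk$. Adding up, $\res(CF)$ is given by the first two terms of \eqref{eq:L} together with $(\frac12(\beta+\fg)+2s)\sum\vartheta_i$. By \eqref{eq:beta} this is the third term.

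The last assertion follows from \eqref{eq:ressigma} and Theorem~\ref{thm:SV}.
\end{proof}

\subsection{The symbols of the Shimura operators}
We write $2l$ for the weight $\sum2l_i\eps_i$.

\begin{prop}\label{prop:label}
Consider a non-resonant Iwasawa pair outside Case III. The simple summands of $\Sk(\pk^+)$ can be labelled by $\cH(m,n)$ so that $W_\mu$ has highest $\tk$-weight $2\mu^\natural$. This weight has multiplicity one in $W_\mu$, the module $W_\mu^*$ contains a singular functional of type $\mu^\natural$, and $C$ acts on $W_\mu$ by $\omega(\mu)$.
\end{prop}

In Cases I and II this is the labelling of Theorem~\ref{thm:dec}, by the usual formula for the highest weight of a Schur module. In Cases IV and V we adopt it as the definition.

\begin{proof}
Here $\theta\notin\Q_{\le0}$. By Theorems~\ref{thm:dec} and~\ref{thm:SV} and a dimension count, the $\varphi(P_\mu)$ with $\mu\in\cH$ and $|\mu|=d$ form a basis of $\res\Ak_d$. So every nonzero element of $\res\Ak_d$ has some $t^{\mu^\natural}$ as its leading monomial.

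Let $W\subseteq\Sk^d(\pk^+)$ be a simple summand with highest $\tk$-weight $2l$. Any nonzero element of $W^*$ supported on that weight space is singular of type $l$. By Proposition~\ref{prop:sing} the weight space is a line $\C v$, different summands have different $l$, and the dual vector $v^*$ satisfies $\res v^*=v^*((e^+)^d)/d!\ne0$. The same proposition, with $\pk^+$ and $\pk^-$ exchanged, gives $\res v\ne0$.

Expand the projection $1_W$ in dual weight bases. Since $\res$ sends a vector of $\Sk(\pk^+)$ of weight $2l'$ to zero or to a multiple of $t^{l'}$, the leading monomial of $\res1_W$ is $t^l$. Hence $l=\mu^\natural$ for some $\mu$, and by counting each $\mu$ occurs once.

The operator $C$ is scalar on $W$, so $\res1_W$ is an eigenfunction of $\cL_{m,n}$ with that scalar as eigenvalue. Expanding \eqref{eq:L} in powers of $t_j/t_i$ for $i<j$ shows that the eigenvalue of a polynomial eigenfunction depends only on its leading monomial. Comparison with $\varphi(P_\mu)$ gives $\omega(\mu)$.
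\end{proof}

\begin{prop}\label{prop:symb}
For every pair, $C\sigma=\sigma\cL$. For a non-resonant pair and $\mu\in\cH$, the operator $C$ acts on $W_\mu$ by $\omega(\mu)$, and
\[
1_\mu=k_\mu\,\sigma(P_\mu).
\]
For a non-resonant pair outside Case III, $\sigma(P_\mu)=0$ if $\mu\notin\cH$.
\end{prop}
\begin{proof}
\emph{Step 1: Iwasawa pairs outside Case III.} By Proposition~\ref{prop:rad} we may assume that the pair is non-resonant. The last assertion follows from Theorem~\ref{thm:SV} and the injectivity of $\res$. We show by induction on $|\nu|$ that $\sigma(P_\nu)$ is a multiple of $1_\nu$ for $\nu\in\cH$. This is clear for $\nu=\varnothing$. Otherwise remove a box from $\nu$ to get $\mu\in\cH$.

The product $Q1_\mu$ lies in $\Sk(\pk^-)\otimes\pk^+W_\mu$, so it is a combination of the $1_\lambda$ with $W_\lambda\subseteq\pk^+W_\mu$. For such $\lambda$, the singular functional of type $\lambda^\natural$ is nonzero on $\pk^+W_\mu$. Since $W_\mu$ is generated under $\uk^-$ by its highest vector $v$, the functional is nonzero on $\pk^+v$. Thus $2\lambda^\natural-2\mu^\natural$ is a weight of $\pk^+$. By \eqref{eq:peirce} it equals some $2\eps_i$, so $\lambda=\mu+\square$. By induction and \eqref{eq:jack},
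\[
\sum_{\lambda=\mu+\square}\psi_{\lambda/\mu}\,\sigma(P_\lambda)=Q\,\sigma(P_\mu)\in\sum_{\lambda=\mu+\square,\ \lambda\in\cH}\C1_\lambda.
\]
Both $\sigma(P_\lambda)$ and $1_\lambda$ lie in the $\omega(\lambda)$-eigenspace of $C$. For addable boxes $(i,j)$ and $(i',j')$ with $i<i'$ we have $j>j'$, and the two values of $\omega$ differ by $2(j-j')+2\theta(i'-i)\ne0$. As $\psi_{\nu/\mu}\ne0$, we get $\sigma(P_\nu)\in\C1_\nu$. The constants follow from $\sum1_\mu=Q^d/d!=\sum k_\mu\sigma(P_\mu)$.

\emph{Step 2: the remaining pairs in Case I.} Replacing $V'$ by $V'\oplus V$ gives an Iwasawa pair that contains ours. Restriction of functions from the larger $\pk$ to the smaller one is compatible with $\sigma$. By functoriality it maps $W_\mu^*\otimes W_\mu$ into the corresponding space for our pair, which is zero if $\mu\notin\cH$. As it preserves $Q^d/d!$, it sends $1_\mu$ to $1_\mu$ for $\mu\in\cH$. So the statements on $\sigma(P_\mu)$ follow from Step~1.

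The Casimir element of $\gl(V)$ acts on $\mathbb S_\mu V$ and on its dual by $|\mu|\sdim V+2\sum_{(i,j)\in\mu}(j-i)$. The element $Z$ acts on $\pk^+$ by $\fg$. So $C$ acts on $W_\mu$ by $(\fg+2s)|\mu|+2\sum(j-i)=\omega(\mu)$. This also gives $C\sigma=\sigma\cL$.

\emph{Step 3: Case III.} Let $\nabla^2$ be the Laplacian. We have $Z=\fg H$, and $\Omega_\kk-H^2$ acts on $\Sk^d(\pk^+)$ by $d(d+\fg-2)-R\nabla^2$; see \cite[Section 2]{Co}. Hence
\begin{equation}\label{eq:CIII}
C=d(d+2\fh)-\tfrac12R\nabla^2\quad\text{on }\Sk^d(\pk^+).
\end{equation}
For $v\in\Sk^k(\pk^+)$ one has $\nabla^2(R^jv)=4j(j+k+\theta)R^{j-1}v+R^j\nabla^2v$. Therefore
\begin{equation}\label{eq:CR}
C(R^jv)=\omega(k+j,j)\,R^jv-\tfrac12R^{j+1}\nabla^2v.
\end{equation}
This gives the eigenvalue on $W_\mu$. Since $\nabla^2Q^k=k(k-1)R^-Q^{k-2}$, comparison with \eqref{eq:bidiag} gives $C\sigma=\sigma\cL$. In the non-resonant case, Lemma~\ref{lem:simple} shows that $1_\mu$ and $k_\mu\sigma(P_\mu)$ both equal the component of $Q^d/d!$ in the $\omega(\mu)$-eigenspace of $C$.
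\end{proof}

\section{Type BC Interpolation Polynomials}\label{sec:BC}

For a non-resonant pair and $\lambda\in\cH$, let $c_\lambda(D)$ be the scalar by which $D\in\D_s$ acts on $W_\lambda$. In Case III with $p\ge2$, resonant or not, the element
\[
\phi_\lambda=(R^-)^{\lambda_2}(e_1^-)^{\lambda_1-\lambda_2}\in\Sk(\pk^-)
\]
is a singular functional of type $\lambda$. It lies in $W_\lambda^*$ if the pair is non-resonant. For the resonant pairs of Case III we define $c_\lambda$ by $\phi_\lambda(u\cdot D)=c_\lambda(D)\phi_\lambda(u)$.

In all these cases $c_\lambda$ is a character of $\D_s$, and $c_\lambda(\Sh Q)=\omega(\lambda)$. For non-resonant pairs this follows from Propositions~\ref{prop:pieri} and~\ref{prop:symb}. For $\phi_\lambda$ it follows from \eqref{eq:CR}, because the transpose of \eqref{eq:CIII} has the same form on $\Sk(\pk^-)$ and the powers of $e_1^-$ are harmonic.

\begin{prop}\label{prop:eig}
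Whenever $c_\lambda$ has been defined, $c_\lambda(\Sh\sigma(f))=I_f(\lambda)$ for all $f\in\Lambda$ and $s\in\C$.
\end{prop}
\begin{proof}
Both sides are polynomial in $s$, so we may take $s$ generic. Let $d=|\lambda|$, and let $\ell$ be either side, viewed as a functional of $f$. By Lemma~\ref{lem:pieri} for the right side, and by Propositions~\ref{prop:pieri} and~\ref{prop:symb} for the left,
\begin{equation}\label{eq:rec}
\ell(1)=1,\qquad\ell(p_1f)=\ell\bigl((\omega(\lambda)-\cL)f\bigr).
\end{equation}
Both functionals vanish on $\Lambda_k$ for $k>d$, the left one by Lemma~\ref{lem:van}.

Their restrictions to $\Lambda_d$ lie on a common line. Outside Case III, this is because both kill every $P_\mu$ with $|\mu|=d$ and $\mu\ne\lambda$, by Lemma~\ref{lem:van} and Proposition~\ref{prop:symb}. In Case III, \eqref{eq:rec} shows that both kill $(\omega(\lambda)-\cL)\Lambda_d$. By \eqref{eq:bidiag}, such a functional is determined by its value on $\fe_1^d$.

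For $k<d$, the operator $\omega(\lambda)-\cL$ on $\Lambda_k$ is $2s(d-k)$ plus an operator independent of $s$. So it is invertible, and \eqref{eq:rec} expresses $\ell|_{\Lambda_k}$ linearly in terms of $\ell|_{\Lambda_{k+1}}$. The two functionals are therefore linearly dependent. Both take the value $1$ at $1$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A} and of Theorem~\ref{C}(1)]
Take an Iwasawa pair, excluding at first the resonant pairs of Case IV. For each $\lambda\in\cH(m,n)$, $c_\lambda$ is the character of a singular functional of type $\lambda^\natural$. Propositions~\ref{prop:sing} and~\ref{prop:eig}, with \eqref{eq:J}, give
\[
\gamma_s(\Sh\sigma(f))(z(\lambda^\natural))=I_f(\lambda)=J_f(z(\lambda^\natural)).
\]
By Zariski density, $\gamma_s(\Sh\sigma(f))=J_f$. Taking $f=k_\mu P_\mu$ and using Proposition~\ref{prop:symb} proves Theorem~\ref{A}.

The algebras of Case IV are all defined on the space $\mathfrak{sl}(2)^{\oplus3}\oplus(\C^2)^{\otimes3}$. Only $b$ and the bracket of two odd elements depend on $\theta$, and they are rational in $\theta$ with no poles outside $\{0,1\}$. The subspaces $\pk^\pm,\kk,\ak,\nk$ do not depend on $\theta$. So for fixed $f$ and $s$, the coefficients of $\gamma_s(\Sh\sigma(f))$ are rational in $\theta$ with no poles outside $\{0,1\}$. They agree with those of $J_f(z;\theta,s-\frac12)$ for non-resonant $\theta$, hence identically. This settles the resonant values.
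\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The first statement is Proposition~\ref{prop:eig} with $f=k_\mu P_\mu$. By \eqref{eq:diag} and triangularity, the characters $c_\lambda$ with $\lambda\in\cH$ separate the elements of $\D_s$ when $s$ is outside a countable set.

Define a linear map $\Lambda^*\to\D_s$ by $I_f\mapsto\Sh\sigma(f)$. For $f,g\in\Lambda$ write $I_fI_g=I_{f*g}$. The element $f*g$ is polynomial in $s$, because $f\mapsto I_f$ is unitriangular and polynomial in $\fh$. By Proposition~\ref{prop:eig}, every $c_\lambda$ takes the same value on $\Sh\sigma(f)\Sh\sigma(g)$ as on $\Sh\sigma(f*g)$. So these two elements agree for generic $s$. Their preimages in $\Ak$ are polynomial in $s$, so they agree for all $s$.

Thus the map is an algebra homomorphism, with kernel $\{I_f:\sigma(f)=0\}$. The remaining claims follow from Proposition~\ref{prop:symb}.
\end{proof}

\begin{rmk}\label{rmk:const}
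Our normalizations of $b$, of the coordinates and of $J_\mu$ differ from those of \cite{SZhu} by signs and powers of $2$. There is one further difference. In the arXiv version of \cite{SZhu}, the expansion \eqref{eq:jack} is quoted with the hook product in place of its reciprocal $k_\mu$, and this carries over to the constant in Theorem~A there.
\end{rmk}

\section{Resonant Pairs and the Super Pfaffian}\label{sec:reson}

\begin{proof}[Proof of Theorem~\ref{C}(2)]
For non-resonant pairs, use Proposition~\ref{prop:symb}. For the others it suffices to show $\res\Ak\subseteq\varphi(\Lambda)$, since $\res$ is injective.

In Case III with $p\ge3$, some element of $SO(p)$ exchanges $e_1^\pm$ with $e_2^\pm$. It acts trivially on $\Ak$, so $\res\Ak$ consists of symmetric polynomials.

Case IV with $\theta=-1$ is the excluded pair with $q=1$. So assume $\theta\ne-1$, and write $\kappa=\kappa_2\ne0,\pm1$. For $d\ge1$, $\cL_{1,1}t_1^d$ is not a polynomial. By Proposition~\ref{prop:rad}, $t_1^d\notin\res\Ak_d$, and so $\dim\Ak_d\le d$. On the other hand, $\varphi(\Lambda)$ contains $\bar t=(t_1+\kappa t_2)/(1+\kappa)$, and hence also
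\[
(t_1-\bar t\,)^k+\kappa(t_2-\bar t\,)^k=\frac{\kappa^k+(-1)^k\kappa}{(1+\kappa)^k}\,(t_1-t_2)^k.
\]
The coefficient is nonzero for $k=2,3$. So $\varphi(\Lambda)$ contains $\C[\bar t,(t_1-t_2)^2,(t_1-t_2)^3]$, which has dimension $d$ in degree $d$.
\end{proof}

Now take Case III with $p=2$, so that $\theta=-q$. By a theorem of Sergeev \cite{Se} (see also \cite{DLZ}), the $(2q+1)$-st power of the Gram determinant of two vectors in $\C^{2|2q}$ is the square of an $\osp(2|2q)$-invariant polynomial. This is the \emph{super Pfaffian}, and it has degree $2q+1$ in each vector. The Gram determinant is $\sigma(4\fe_2-\fe_1^2)$, so we may scale $\Pf\in\Ak_{2q+1}$ to have
\[
\res\Pf=\delta:=(t_1-t_2)^{2q+1}.
\]

\begin{proof}[Proof of Theorem~\ref{C}(3)]
Let $\tau\in O(2)$ be the reflection that exchanges $e_1^\pm$ with $e_2^\pm$. It acts by automorphisms on $\gk$, $\Ak$ and $\D_s$, and it commutes with $\Sh$. Under $\res$ it becomes the exchange of $t_1$ and $t_2$.

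\emph{Step 1: the invariants.} The $\tau$-even part of $\Ak$ restricts to symmetric polynomials, so it equals $\sigma(\Lambda)$. The $\tau$-odd part restricts to a space of antisymmetric polynomials which is stable under \eqref{eq:L2}. Let $k\ge1$ be the least order of vanishing along $t_1=t_2$ in this space. For a polynomial $g$,
\[
\cL\bigl((t_1-t_2)^kg\bigr)=2k(k-1+2\theta)\,t_1^2\,(t_1-t_2)^{k-2}g+O\bigl((t_1-t_2)^{k-1}\bigr).
\]
By minimality $k=1-2\theta=2q+1$. So the odd part restricts into $\delta\Lambda$, and it equals $\Pf\,\sigma(\Lambda)$.

Write $N_f=\gamma_s(\Sh(\Pf\,\sigma(f)))$, and let $\Pi$ be the product in the statement. Since $N_f$ is polynomial in $s$, we may take $s$ generic.

\emph{Step 2: zeros of $N=N_{\fe_2^j}$.} Let $D=\Sh(\Pf\,\sigma(\fe_2^j))$, so that $N(z(\lambda))=c_\lambda(D)$ by Proposition~\ref{prop:sing}. By Lemma~\ref{lem:van}, $M\cdot D\subseteq R^j\Sk(\pk^+)$. If $\lambda_2<j$, then $(\nabla^2)^j\phi_\lambda=0$, so $\phi_\lambda$ kills this space. Hence $N$ vanishes on the lines $z_2=s+\frac12+i$ with $0\le i<j$.

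Next let $k=\lambda_1-\lambda_2\le q$. Choose odd vectors $\zeta_1,\dots,\zeta_k\in\pk^-$ that form a basis of an isotropic subspace, and odd vectors $\zeta_i^*$ dual to them. Identify $\osp(2|2q)$ with the exterior square of $\pk^-$. Up to nonzero scalars, the elements $\zeta_i\wedge e_2^-$, applied in turn, take $(e_1^-)^k$ to $\zeta_1\cdots\zeta_k$. The elements $\zeta_i^*\wedge e_2^-$ then take this product to $(e_2^-)^k$. Thus $\tau\phi_\lambda$ lies in the $\kk$-module generated by $\phi_\lambda$, and $D$ has the same eigenvalue on both. But $\tau D=-D$, so the two eigenvalues are also opposite, and $c_\lambda(D)=0$. Since $z_1(\lambda)-z_2(\lambda)=k-q$, we see that $N$ vanishes on the lines $z_1-z_2=-i$ with $0\le i\le q$.

\emph{Step 3: the value of $N$.} The operator $D^2$ is $\tau$-even. By Step~1 and Theorem~\ref{C}(1), $N^2=J_g$ for some $g\in\Lambda$. So the zero set of $N$ is invariant under permutations and sign changes of $z_1,z_2$. By Step~2, $N$ is then divisible by each of the $2(2q+1)+4j$ linear factors of $\Pi J_{\fe_2^j}$; see \eqref{eq:rect}. For generic $s$ no two of these are proportional. By \eqref{eq:top}, $N$ and $\Pi J_{\fe_2^j}$ have the same degree and the same top term. So they are equal.

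\emph{Step 4: general $f$.} Let primes refer to the parameter $\theta'=q+1$ with the same $s$, so that $\fh'=s+q+\frac32$. Put $c=(2q+1)(2s+2)$. From \eqref{eq:L2}, and from $J_{p_1}=z_1^2+z_2^2-\fh^2-(s+\frac12)^2$, one computes
\[
\cL(\delta f)=\delta\,(\cL'+c)f,\qquad J_{p_1}=J'_{p_1}+c.
\]
Applying $\gamma_s$ to Proposition~\ref{prop:pieri}, and using Proposition~\ref{prop:rad}, we obtain
\[
N_{p_1f}=J'_{p_1}N_f-N_{\cL'f}.
\]
By Lemma~\ref{lem:pieri}, $\Pi J'_f$ satisfies the same recursion. The two agree for $f=\fe_2^j$ by Step~3, because \eqref{eq:rect} does not involve $\theta$. By \eqref{eq:bidiag} and induction on $k$, they agree for all $f=\fe_1^k\fe_2^j$.
\end{proof}

For a resonant pair, natural substitutes for the $1_\mu$ are the projections onto the generalized eigenspaces of $C$. Their images are obtained by adding up the polynomials of Theorem~\ref{A}, and the poles cancel in the sum.

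\begin{cor}
Consider a resonant pair with parameter $\theta_0$. Let $F\in\Ak_d$ be the projection of $\Sk^d(\pk^+)$ onto the generalized $w$-eigenspace of $C$. Then
\[
\gamma_s(\Sh F)=\lim_{\theta\to\theta_0}\sum_\mu k_\mu J_\mu(z;\theta,\fh),
\]
where the sum is over the partitions $\mu$ of $d$ with $\omega(\mu)=w$ at $\theta=\theta_0$.
\end{cor}
\begin{proof}
The element $F$ is the component of $Q^d/d!$ in the generalized $w$-eigenspace of $C$ on $\Ak_d$. Since $C\sigma=\sigma\cL$, we have $F=\sigma(f)$, where $f$ is the corresponding component of $p_1^d/d!$. By \eqref{eq:jack} and the continuity of spectral projections, $f=\lim\sum_\mu k_\mu P_\mu$. Now apply Theorem~\ref{C}(1).
\end{proof}

\appendix
\section{The strange pairs}

The queer and periplectic superalgebras also have short gradings, and $\Ak$, $\D_0$ and $\Sh$ make sense for them. No interpolation polynomials arise, because all eigenvalues vanish.

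\begin{prop}
Let $(\gk,\kk)$ be $(\mathfrak q(p+q),\mathfrak q(p)\oplus\mathfrak q(q))$ or $(\mathfrak{pe}(p+q),\gl(p|q))$. Every homomorphism of superalgebras $\D_0\to\C$ vanishes on $\Sh(\Ak_d)$ for all $d>0$.
\end{prop}
\begin{proof}
In the periplectic case, $\pk^+$ and $\pk^-$ are the parity shifts of $\Sk^2V$ and $\bigwedge^2V^*$. Up to parity, $\Sk^d(\pk^+)$ is a sum of modules $\mathbb S_\lambda V$ whose Frobenius symbols have the form $(a_1+1,a_2+1,\dots\,|\,a_1,a_2,\dots)$, and $\Sk^d(\pk^-)^*$ is the sum over the transposed shapes \cite[I.5, Example 9]{Mac}. For $d>0$ these have no common summand, so $\Ak_d=0$.

In the queer case, let $P$ be the odd automorphism that defines $\gk$. The supertrace vanishes on $\gk$ and identifies $\pk^*$ with $P\pk$. Write $x,y$ for the two off-diagonal blocks of a point of $P\pk$. By Sergeev's first fundamental theorem \cite{Se}, $\Ak$ is generated by supertraces of words in $x,y,P$, hence by the functions $\str(xy)^k$ and $\str P(xy)^k$. The former vanish because $xy$ is a point of $\gk$, and the latter are odd. Since $\Ak$ is the associated graded algebra of $\D_0$, the algebra $\D_0$ is generated by odd elements. Its only homomorphism to $\C$ is therefore the one induced by the counit of $\Uk$.
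\end{proof}

\begin{thebibliography}{RSSS}
\bibitem[Al]{Al} A. Alldridge, \emph{The Harish-Chandra isomorphism for reductive symmetric superpairs}, Transform. Groups 17 (2012).
\bibitem[CS]{CS} H. Chen and S. Sahi, \emph{Interpolation polynomials, binomial coefficients, and symmetric function inequalities}, arXiv:2403.02490.
\bibitem[CW]{CW} S.-J. Cheng and W. Wang, \emph{Howe duality for Lie superalgebras}, Compositio Math. 128 (2001).
\bibitem[Co]{Co} K. Coulembier, \emph{The orthosymplectic superalgebra in harmonic analysis}, J. Lie Theory 23 (2013); arXiv:1208.3827.
\bibitem[DLZ]{DLZ} P. Deligne, G. I. Lehrer and R. B. Zhang, \emph{The first fundamental theorem of invariant theory for the orthosymplectic super group}, Adv. Math. 327 (2018); arXiv:1508.04202.
\bibitem[Kac]{Kac} V. G. Kac, \emph{Classification of simple $\Z$-graded Lie superalgebras and simple Jordan superalgebras}, Comm. Algebra 5 (1977).
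\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem[Ok]{Ok} A. Okounkov, \emph{$BC$-type interpolation Macdonald polynomials and binomial formula for Koornwinder polynomials}, Transform. Groups 3 (1998).
\bibitem[OO97]{OO97} A. Okounkov and G. Olshanski, \emph{Shifted Jack polynomials, binomial formula, and applications}, Math. Res. Lett. 4 (1997).
\bibitem[OO06]{OO06} A. Okounkov and G. Olshanski, \emph{Limits of $BC$-type orthogonal polynomials as the number of variables goes to infinity}, Contemp. Math. 417 (2006).
\bibitem[OV]{OV} A. Okounkov and A. Vershik, \emph{A new approach to representation theory of symmetric groups}, Selecta Math. 2 (1996).
\bibitem[RSSS]{RSSS} S. Reif, S. Sahi, V. Serganova and A. Sherman, \emph{The Harish-Chandra isomorphism for supersymmetric spaces and ghost distributions}, arXiv:2606.11407.
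\bibitem[SSS1]{SSS} S. Sahi, H. Salmasian and V. Serganova, \emph{The Capelli eigenvalue problem for Lie superalgebras}, Math. Z. 294 (2020); arXiv:1807.07340.
\bibitem[SSS2]{SSS2} S. Sahi, H. Salmasian and V. Serganova, \emph{Capelli operators for spherical superharmonics and the Dougall--Ramanujan identity}, arXiv:1912.06301.
\bibitem[SZ]{SZ} S. Sahi and G. Zhang, \emph{Positivity of Shimura operators}, Math. Res. Lett. 26 (2019).
\bibitem[SZhu]{SZhu} S. Sahi and S. Zhu, \emph{Eigenvalues of supersymmetric Shimura operators and interpolation polynomials}, arXiv:2312.08661.
\bibitem[Se]{Se} A. N. Sergeev, \emph{An analog of the classical invariant theory for Lie superalgebras, I, II}, Michigan Math. J. 49 (2001).
\bibitem[SV05]{SV05} A. N. Sergeev and A. P. Veselov, \emph{Generalised discriminants, deformed Calogero--Moser--Sutherland operators and super-Jack polynomials}, Adv. Math. 192 (2005); arXiv:math-ph/0307036.
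\bibitem[SV09]{SV09} A. N. Sergeev and A. P. Veselov, \emph{$BC_\infty$ Calogero--Moser operator and super Jacobi polynomials}, Adv. Math. 222 (2009).
\bibitem[Sh]{Sh} G. Shimura, \emph{Invariant differential operators on Hermitian symmetric spaces}, Ann. of Math. 132 (1990).
\bibitem[Zhu]{Zhu} S. Zhu, \emph{Shimura operators for certain Hermitian symmetric superpairs}, J. Lie Theory 35 (2025), 377--410.
\end{thebibliography}

\end{document}
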